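\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Blow-up for the extended Schr\"odinger-Benjamin-Ono system]{Sharp mass threshold and infinite time blow-up for the extended Schr\"odinger-Benjamin-Ono system}
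\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behavior of finite energy solutions of the system
\[
\begin{cases}
i\partial_tu+\partial_x^2u=uv+\beta|u|^2u,\\
\partial_tv-\mathcal H\partial_x^2v+\rho v\partial_xv=\partial_x(|u|^2),
\end{cases}
\qquad x\in\R,\quad \rho\neq0 .
\]
We show that all solutions with $\|u\|_{L^2}^2<8\pi/\rho^2$ are global and bounded in $H^1(\R)\times H^{\frac12}(\R)$. Our main result is that this threshold is sharp when $\beta<0<\rho$: there is a global solution of mass exactly $8\pi/\rho^2$ whose norm in this space grows like $\sqrt t$. It consists of a Benjamin-Ono soliton and a Schr\"odinger soliton which accelerate each other forever, while the first one concentrates.

The proof combines an approximate solution of infinite order with a compactness argument. The usual energy estimate loses an exponential factor because of the acceleration. We remove this loss by modifying the energy with a solution of the inviscid Burgers equation.
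\end{abstract}

\maketitle

\section{Introduction}

\subsection{The extended Schr\"odinger-Benjamin-Ono system}
This paper concerns the global dynamics of the initial value problem
\begin{equation}\label{sbo}
\begin{cases}
i\partial_tu+\partial_x^2u=uv+\beta|u|^2u,\qquad x\in\R,\ t>0,\\
\partial_tv-\mathcal H\partial_x^2v+\rho v\partial_xv=\partial_x(|u|^2),\\
u(0)=u_0,\qquad v(0)=v_0 .
\end{cases}
\end{equation}
Here $u$ is complex valued, $v$ is real valued, $\beta,\rho\in\R$, and $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The system describes the interaction of a short wave $u$ with a long wave $v$. A model with $\beta=\rho=0$ was derived by Funakoshi and Oikawa \cite{FO} for a deep two-layer fluid. For $\rho\ne0$ the long wave obeys a forced Benjamin-Ono equation, and \eqref{sbo} is called the extended Schr\"odinger-Benjamin-Ono system \cite{LMP}.

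With $D=\mathcal H\partial_x=|\partial_x|$, the mass, momentum and energy
\begin{gather*}
M=\int|u|^2,\qquad P=\frac12\int v^2-\Im\int\bar u\,\partial_xu,\\
E=\int|\partial_xu|^2+\frac\beta2|u|^4+v|u|^2+\frac12(D^{\frac12}v)^2-\frac\rho6v^3
\end{gather*}
are conserved, and the energy space is $H^1(\R)\times H^{\frac12}(\R)$. Each of the two uncoupled equations is energy subcritical. However, the coupled system does not conserve $\|v\|_{L^2}$. If this norm is estimated through $P$, the term $\int v^3$ turns out to be as large as the kinetic energy, with a coefficient proportional to $\sqrt M$. So the conservation laws control the energy norm only when the mass is not too large.

\subsection{Known results and main theorems}
When $\rho=0$ the problem is semilinear, and its local and global theory was developed in \cite{BOP,Pe,AMP}. When $\rho\neq0$ it is quasilinear, like the Benjamin-Ono equation \cite{MST}. Linares, Mendez and Pilod \cite{LMP} proved local well-posedness in $H^{s+\frac12}\times H^s$ for $s>\frac54$. Dai and Forlano \cite{DF} reached $s\ge0$. They deduced global well-posedness in the energy space for small mass from the conservation laws, and asked whether the smallness can be relaxed.

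We identify the mass at which uniform bounds break down, and we show that the breakdown is a feature of the dynamics. Set
\[
M_*=\frac{8\pi}{\rho^2},\qquad E_*=-\frac{\beta^2M_*^3}{48}.
\]

\begin{thm}\label{thm1}
Let $\rho\neq0$, $\beta\in\R$ and $(u_0,v_0)\in H^1(\R)\times H^{\frac12}(\R)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $M<M_*$;
\item[(ii)] $M=M_*$ and $P<0$;
\item[(iii)] $\beta<0<\rho$, $M=M_*$, $P=0$ and $E<E_*$.
\end{enumerate}
Then the solution of \eqref{sbo} is global and $\sup_{t\in\R}\|(u,v)(t)\|_{H^1\times H^{1/2}}<\infty$.
\end{thm}

Our main result shows that, for $\beta<0<\rho$, none of these three strict inequalities can be weakened. For $\beta<0$ and $c>0$ let
\[
\kappa=\frac{|\beta|M_*}4,\qquad R(x)=\kappa\sqrt{\frac2{|\beta|}}\,\operatorname{sech}(\kappa x),\qquad Q_c(x)=\frac{2c}{1+c^2x^2}.
\]
Thus $R$ is the Schr\"odinger soliton of mass $M_*$, and $\frac2\rho Q_c$ is the Benjamin-Ono soliton of speed $c$.

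\begin{thm}\label{thm2}
Let $\beta<0<\rho$. There exists a solution $(u,v)\in C([0,\infty):H^1(\R)\times H^{\frac12}(\R))$ of \eqref{sbo} with $(M,P,E)=(M_*,0,E_*)$ such that
\begin{equation}\label{rates}
\lim_{t\to\infty}\frac{\|\partial_xu(t)\|_{L^2}}{\sqrt t}=\frac{|\beta|M_*^2}{4\sqrt3},\qquad
\lim_{t\to\infty}\frac{\|D^{\frac12}v(t)\|_{L^2}}{\sqrt t}=\frac{|\beta|M_*^2}{2\sqrt6}.
\end{equation}
More precisely, there are locally Lipschitz functions $c,X,y,\theta$ such that, as $t\to\infty$,
\[
\frac{c(t)^2}{t}\to\frac{\beta^2M_*^3}{12},\qquad \dot X(t)-c(t)\to0,\qquad y(t)=\frac{\log t}{4\kappa}+O(1),
\]
and
\begin{equation}\label{asymp}
\big\|e^{-i\theta-\frac i2cx}u(t,x+X)-R(x-y)\big\|_{H^1_x}+\big\|v(t,x+X)-\tfrac2\rho Q_c(x)\big\|_{H^{1/2}_x}\lesssim t^{-\frac14}.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{asymp}, $\|v(t)\|_{L^2}^2$ also grows like $\sqrt t$, so the solution is unbounded in $H^{s+\frac12}\times H^s$ for every $s\in[0,\frac12]$. To our knowledge, no unbounded solution of \eqref{sbo} was known. Theorem \ref{thm2} does not cover the other signs of $\beta$ and $\rho$, and we do not construct unbounded solutions with a prescribed mass larger than $M_*$.
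\end{rem}

The mechanism can be described heuristically as follows. A Schr\"odinger wave of mass $M$ and speed $c$ has momentum $-Mc/2$ and kinetic energy $Mc^2/4$. The Benjamin-Ono soliton of speed $c$ has momentum $M_*c/2$ and energy $-M_*c^2/4$, so it behaves like a particle of \emph{negative} mass $-M_*$. Place the Schr\"odinger soliton ahead of it. The two repel each other, and therefore both accelerate to the right. If $M=M_*$, they do so at the same rate and at no cost in momentum or kinetic energy. This is the runaway motion of a pair of opposite masses described by Bondi \cite{Bo}. Sakaguchi and Malomed \cite{SM} studied it, formally and numerically, for coupled Schr\"odinger solitons with opposite dispersions. In our solution the distance $y$ is fixed by the balance between the repulsion, of size $e^{-2\kappa y}$, and a correction of size $-1/c$ to the binding energy of the Schr\"odinger soliton. This gives $\dot c\sim1/c$.

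Theorem \ref{thm1} follows from a Galilean transformation and a sharp Gagliardo-Nirenberg inequality, in the spirit of Wu's argument for the derivative Schr\"odinger equation \cite{Wu}. For Theorem \ref{thm2} we solve backwards from large times and pass to the limit. This scheme goes back to Merle \cite{Me} and Martel \cite{Ma}. It has produced minimal mass blow-up solutions \cite{RS,MP}, solitons at logarithmic distance \cite{Ng}, and two-solitons with transient growth \cite{GLPR}. Growth of Sobolev norms on the line is also known for the Calogero-Moser derivative Schr\"odinger equation \cite{GL,HK} and for the half-wave equation \cite{Ch}.

We face two difficulties. First, the linearized flow loses a power of $t$ that we do not compute. As in Grenier's method \cite{Gr}, we compensate with a very accurate approximate solution, here of infinite order. It must include a long shelf in front of the Benjamin-Ono soliton, of the kind known for perturbed KdV solitons \cite{KN}. We obtain it by an iteration in which $M$, $P$ and $E$ are imposed as constraints, so that no expansion has to be computed beyond the first term.

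Second, in the frame of the solitons the short wave feels the potential $\frac12\dot c\,x$, which is unbounded from below. If this potential is truncated, the energy estimate has a coefficient $\dot c\sim t^{-1/2}$ and loses a factor $e^{C\sqrt t}$. We therefore measure the frequency of the radiation relative to a velocity field, whose characteristics are the tangent lines to the trajectory of the solitons. The resulting modified energy is coercive and almost monotone. Functionals mixing energy and virial terms were used in \cite{RS}, and velocity fields with a monotonicity property are classical in scattering theory \cite{Graf}.

Section 2 collects known facts and introduces the moving frame. The approximate solution is built in Section 3, and the energy estimates are proved in Section 4. Both theorems are proved in Section 5.

\subsection*{Notation}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Constants may depend on $\beta$.
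\item $o(1)$ refers to $c\to\infty$. We write $O(c^{-\infty})$ for a quantity bounded by $C_Nc^{-N}$ for every $N$.
\item $\|\cdot\|_p$ is the $L^p$ norm, $\ip fg=\Re\int f\bar g$, and $p(u)=\Im\int\bar uu_x$. Gradients are taken with respect to this real scalar product.
\item $R_y=R(\cdot-y)$ and $Q=Q_1$. The even function $\zeta\in C_0^\infty(-2,2)$ satisfies $0\le\zeta\le1$, and $\zeta=1$ on $[-1,1]$.
\end{itemize}

\section{Preliminary results}

\subsection{The Cauchy problem}
\begin{thm}[{\cite[Theorem 1.1]{DF}}]\label{lwp}
Let $s\ge0$. For every datum in $H^{s+\frac12}\times H^s$ there are a time $T>0$, depending only on its norm, and a distributional solution of \eqref{sbo} in $C([0,T]:H^{s+\frac12}\times H^s)$. This solution is unique in an auxiliary class and depends continuously on the datum.
\end{thm}

The auxiliary classes are nested in $s$, and by a solution we always mean one given by this theorem. Solutions in the energy space conserve $M$, $P$ and $E$; this is the basis of \cite[Theorem 1.2]{DF}. The system is invariant under $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$, so solutions extend in both time directions as long as their energy norm stays bounded. Since the potential $v+\beta|u|^2$ is real, the usual virial argument shows that $xu\in C_tL^2$ if this holds at one time.

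The change of unknowns $(\ell^{3/2}u,\ell^2v)(\ell^2t,\ell x)$ replaces $(\beta,\rho)$ by $(\beta/\ell,\rho/\ell)$, and both theorems are invariant under it. We may thus assume $|\rho|=2$, so that $M_*=2\pi$. \emph{Except in Section \ref{s:thm1}, we take $\rho=2$ and $\beta<0$.}

\subsection{The solitons}
We have $(D+c)Q_c=Q_c^2$ and $\widehat{Q_c}=2\pi e^{-|\xi|/c}$. In particular
\[
\int Q_c=2\pi,\qquad\|Q_c\|_2^2=2\pi c,\qquad\|D^{\frac12}Q_c\|_2^2=\pi c^2,\qquad\partial_cQ_c=\partial_x(xQ_c/c).
\]
Also $-R''+\kappa^2R+\beta R^3=0$ with $\kappa=\pi|\beta|/2$, and
\[
\int R^2=2\pi,\qquad\int xRR'=-\pi,\qquad\int R^4=\frac{4\pi^2\kappa}3,\qquad\|R'\|_2^2+\frac\beta2\int R^4=E_*.
\]
Moreover $e^{2\kappa y}R(y)^2\to4\pi\kappa$ as $y\to\infty$. The linearized operators are
\[
L_c=D+c-2Q_c,\qquad\cL_yh=-h''+\kappa^2h+\beta R_y^2(h+2\Re h).
\]

\begin{lem}\label{known}
There is $\lambda_0>0$ such that the following hold.
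\begin{enumerate}
\item[(i)] $\|v\|_3^3\le\frac3{2\sqrt\pi}\|D^{\frac12}v\|_2\|v\|_2^2$ and $\|u\|_4^4\le\frac1{\sqrt3}\|u'\|_2\|u\|_2^3$.
\item[(ii)] $L_1:H^1\to L^2$ is Fredholm, its kernel is $\R Q'$, and
\[
\ip{L_cz}z\ge\lambda_0\ip{(D+c)z}z-C\ip z{Q_c}^2-Cc^{-2}\ip z{Q_c'}^2 .
\]
\item[(iii)] $\ip{\cL_yh}h\ge\lambda_0\|h\|_{H^1}^2-C\big(\ip h{R_y}^2+\ip h{(x-y)R_y}^2+\ip h{iR_y}^2\big)$.
\end{enumerate}
\end{lem}

The inequalities in (i) are the sharp Gagliardo-Nirenberg inequalities, with optimizers $Q$ and $R$; for the first one see \cite{W87,AT,FL}. For (ii) with $c=1$ see \cite{BBSSB,W87,KM}; the general case follows by scaling. Part (iii) is due to Weinstein \cite{W85}.

\subsection{The moving frame}
Given parameters $(c,X,\theta)$, we associate with $w=(u,v)$ the pair $\tilde w=(\tilde u,\tilde v)$ defined by
\begin{equation}\label{frame}
u(x+X)=e^{i\theta+\frac i2cx}\tilde u(x),\qquad v(x+X)=\tilde v(x).
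\end{equation}
With $F(u,v)=\frac\beta2|u|^4+v|u|^2-\frac\rho6v^3$, we have $M=\|\tilde u\|_2^2$ and
\begin{equation}\label{consframe}
\begin{aligned}
P+\tfrac c2M&=\tfrac12\|\tilde v\|_2^2-p(\tilde u),\\
E+cP+\tfrac{c^2}4M&=\|\tilde u_x\|_2^2+\tfrac12\ip{(D+c)\tilde v}{\tilde v}+\int F(\tilde w).
\end{aligned}
\end{equation}
The mass, momentum and energy of a pair given in the frame are always computed by these formulas.

In Section 3 we shall choose functions $a,y,\omega$ of $c$. We then set
\[
\Gamma=\omega+\frac a2(x-y),\qquad\cI(\tilde w)=\|\tilde u_x\|_2^2+\tfrac12\ip{(D+c)\tilde v}{\tilde v}+\int F(\tilde w)+\int\Gamma|\tilde u|^2,
\]
and $J(g_1,g_2)=(-\frac i2g_1,\partial_xg_2)$. If the parameters are $C^1$ functions of time, \eqref{sbo} becomes
\begin{equation}\label{eqframe}
\partial_t\tilde w=J\cI'(\tilde w)+\sum_{j=1}^3\alpha_jT_j\tilde w,
\end{equation}
where $T_1\tilde w=(-i\tilde u,0)$, $T_2\tilde w=\partial_x\tilde w$, $T_3\tilde w=(-\frac i2(x-y)\tilde u,0)$, and
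\[
\alpha_1=\dot\theta-\frac c2\dot X+\frac{c^2}4+\frac{\dot c}2y-\omega,\qquad\alpha_2=\dot X-c,\qquad\alpha_3=\dot c-a .
\]

\section{The approximate solution}

We use $c$ in place of time and look for $W(c)$ such that $a\,\partial_cW=J\cI'(W)$, up to an error $O(c^{-\infty})$.

\subsection{Function spaces and statement}
Let $\sigma\in(0,\kappa/2)$ be a small constant, fixed in the proof of Lemma \ref{ell}. Set $\varpi(x)=1+c^{-1}\cosh\sigma x$ and $m(\xi)=1+|\xi|/c$. We use the norms
\begin{gather*}
\|h\|_{H^{\pm1}_\varpi}=\|\varpi h\|_{H^{\pm1}},\qquad\|g\|_\cA=\|\hat g\|_1+\|m\hat g\|_\infty,\qquad\|Z\|_\cZ=\|(D+c)Z\|_\cA,\\
\|S\|_\cS=\big\|\big(1+c^2|\xi|(c+|\xi|)\big)m^2\hat S\big\|_\infty .
\end{gather*}
Young's inequality and direct integration give
\begin{equation}\label{norms}
\begin{gathered}
\|g\|_2+\|g\|_\infty\lesssim\|g\|_\cA,\qquad\|gh\|_\cA\lesssim\min\big\{\|g\|_\cA\|m\hat h\|_1,\ \|g\|_{H^1}\|h\|_{H^1}\big\},\\
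\|Q_c\|_\cA\lesssim c,\qquad\|xQ_c\|_\cA\lesssim1,\qquad
\|Z\|_\cA+\|m\hat Z\|_1+\|m^2\hat Z\|_\infty\lesssim c^{-1}\|Z\|_\cZ,\\
\|S\|_\cA+c^{\frac52}\|m\hat S\|_1+c^{\frac12}\|(D+c)S\|_2\lesssim\|S\|_\cS .
\end{gathered}
\end{equation}

These norms depend on $c$, but they are uniformly equivalent when $c$ varies in a dyadic interval. For a smooth function $g$, defined for large $c$, we write $g=O_*(c^r)$ if $\|(c\partial_c)^jg\|\lesssim_jc^r$ for all $j\ge0$, in the norm attached to the point $c$. If $g$ depends on further scalar or Banach space variables, we require the same bounds for all its derivatives in these variables. We use the same notation for multilinear maps, and we call $g$ \emph{regular} if $g=O_*(1)$. Products and compositions of regular maps are regular. By differentiating the equation, one sees that a bounded smooth solution of a regular equation with uniformly invertible linearization is regular.

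\begin{prop}\label{profile}
For large $c$ there are smooth functions $a,y,\omega$ and a pair $W=(U,V)=(R_y+\psi,Q_c+Y)\in H^2\times H^2$ with the following properties.
\begin{enumerate}
\item[(i)] $a=O_*(c^{-1})$, $ca\to\frac{4\pi}3\kappa^2$, $y-\frac1{2\kappa}\log c=O_*(1)$ and $\omega-\kappa^2=O_*(c^{-1/2})$.
\item[(ii)] $\psi=O_*(c^{-1/2})$ in $H^1_\varpi$. Also $Y=O_*(c^{-1})$ in $L^2\cap L^\infty$ and $Y=O_*(1)$ in $H^1$. For each $\delta>0$, $|V(x)|\lesssim_\delta c^{-3}$ when $|x|\ge\delta c$.
\item[(iii)] $W$ has mass $2\pi$, momentum $0$ and energy $E_*$.
\item[(iv)] Let $G=(G_1,G_2)=\cI'(W)$ and $\mathbf e=(\mathbf e_1,\mathbf e_2)=a\,\partial_cW-JG$. Then
\[
\|\cosh(\sigma x/2)\,\mathbf e_1\|_{H^1}+\|\mathbf e_2\|_{H^1}=O(c^{-\infty}).
\]
\item[(v)] $G$ is a smooth function of $c$ with values in $H^1\times H^2$, and
\[
\|G_1\|_{H^1}+\|(x-y)G_1\|_2+c\|\partial_cG_1\|_2\lesssim c^{-2},\qquad\|G_2\|_{H^1}+c\|\partial_cG_2\|_2\lesssim c^{-\frac32}.
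\]
\end{enumerate}
\end{prop}

When $y=\frac1{2\kappa}\log c+O(1)$ we shall often use the bounds
\begin{equation}\label{weights}
\varpi R_y\lesssim e^{-\kappa|x-y|/2},\qquad|x-y|\lesssim\varpi\log c,\qquad\|\varpi Q_cR_y\|_1\lesssim c^{-\frac12},\qquad\|Q_cR_y^2\|_1\lesssim c^{-1}.
\end{equation}
The last two follow from $R_y\lesssim c^{-1/2}$ on $|x|\le1$ and $Q_c\le2c^{-1}x^{-2}$. They also hold for the derivatives of $R_y$ and for $(c\partial_c)^jQ_c$.

\subsection{A stationary problem}
We first regard the time derivative $f$ of the short wave and the shelf $S$ as given data. Let
\[
y=\frac{\log c}{2\kappa}+s,\qquad|s-s_*|<1,\qquad\text{where}\quad e^{-2\kappa s_*}=\frac{\pi+\kappa}{12\kappa}.
\]
Let $d=(f,S)$, with $S$ real, vary in the unit ball of the norm $\|d\|=c^{3/2}\|f\|_{H^1_\varpi}+\|S\|_\cS$. Put $\chi=(x-y)\zeta(c^{-1/8}x)$. We look for $U=R_y+\psi$, $V=Q_c+Y$ with $Y=Z+S$ real, and real numbers $\omega,a,\mu_1,\mu_2,\nu$, such that
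\begin{gather}
-U''+\big(V+\beta|U|^2+\omega+\tfrac a2\chi\big)U=f+i\mu_1R_y+i\mu_2R_y',\label{st1}\\
(D+c)V-V^2+|U|^2=(D+c)S+\nu\,xQ_c/c,\label{st2}\\
M=2\pi,\qquad P=0,\qquad\ip\psi{(x-y)R_y}=\ip\psi{iR_y}=\ip Z{Q_c'}=0.\label{st3}
\end{gather}

\begin{lem}\label{ell}
For large $c$, the system \eqref{st1}--\eqref{st3} has a solution such that, as functions of $(c,s,d)$,
\[
\psi=O_*(c^{-\frac12})\text{ in }H^1_\varpi,\qquad Z=O_*(1)\text{ in }\cZ,\qquad\omega-\kappa^2,\ \mu_1,\ \mu_2=O_*(c^{-\frac12}),\qquad\nu=O_*(c).
\]
Moreover $ca$ and $c(E-E_*)$ are regular, and uniformly in $(s,d)$,
\begin{equation}\label{lead}
ca=\frac{4\pi\kappa^2}3e^{-2\kappa(s-s_*)}+o(1),\qquad c(E-E_*)=\frac{2\pi^2\kappa}3\big(e^{-2\kappa(s-s_*)}-1\big)+o(1).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the linear operators.} Let $(g_1,\dots,g_4)=(R_y,\frac12(x-y)R_y,-iR_y,-iR_y')$, and define
\[
\mathbb L_1(\psi,\mathbf b)=\Big((\cL_y+Q_c)\psi+\sum_jb_jg_j,\ \big(\ip\psi{g_j}\big)_{j}\Big),\qquad\mathbf b\in\R^4 .
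\]
The form $\cL_y+Q_c$ is uniformly bounded on $H^1$, since $\|Q_c\|_1=2\pi$. It is uniformly coercive on the orthogonal complement of the $g_j$, by Lemma \ref{known} and because $Q_c\ge0$. By the Lax-Milgram lemma, $\mathbb L_1:H^1\times\R^4\to H^{-1}\times\R^4$ has a uniformly bounded inverse. Conjugation by $\varpi$ changes $\mathbb L_1$ by an operator of norm $O(\sigma)+o(1)$, because $|\varpi'|+|\varpi''|\lesssim\sigma\varpi$ and $\|(\varpi^{\pm1}-1)g_j\|_2\to0$. We fix $\sigma$ so small that $\mathbb L_1$ is also uniformly invertible in the weighted spaces.

Next let
\[
\mathbb L_2(Z,b)=\big(L_cZ-b\,xQ_c,\ \ip Z{Q_c'}\big).
\]
It is uniformly bounded from $\cZ\times\R$ to $\cA\times\R$ by \eqref{norms}. We claim that its inverse is uniformly bounded too. Since $Q_c'/\|Q_c'\|_2^2$ is bounded in $\cZ$, it suffices to solve $\mathbb L_2(Z,b)=(g,0)$.

Take first $c=1$. A unique solution in $H^1\times\R$ exists by Lemma \ref{known}(ii), as $\ip{xQ}{Q'}\ne0$. Let $|g|_*$ denote either $\|\hat g\|_1$ or $\|m\hat g\|_\infty$, and let $Z_0=(D+1)^{-1}g$. In the first case $\|Z_0\|_{W^{1,\infty}}\lesssim|g|_*$, and in the second $\|Z_0\|_{H^1}\lesssim|g|_*$. Since
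\[
\mathbb L_2(Z-Z_0,b)=(2QZ_0,-\ip{Z_0}{Q'}),
\]
we get $\|Z-Z_0\|_{H^1}+|b|\lesssim|g|_*$. Hence $\|QZ\|_\cA\lesssim\|Q^{1/2}Z\|_{H^1}\lesssim|g|_*$, and the equation gives $|(D+1)Z|_*\lesssim|g|_*$. Each of these two estimates for $(D+1)Z$ is invariant under the scaling that takes $1$ to $c$, and so is $|b|\lesssim\|\hat g\|_1$. This proves the claim. Both operators are regular, and therefore so are their inverses.

\emph{Step 2: existence.} Equation \eqref{st2} reads
\begin{equation}\label{eqZ}
L_cZ-\nu\,xQ_c/c=-|U|^2+2Q_cS+Y^2,
\end{equation}
and the conditions $M=2\pi$, $P=0$ read
\[
2\ip\psi{R_y}=-\|\psi\|_2^2,\qquad2\ip\psi{iR_y'}=p(\psi)-\ip{Q_c}Y-\tfrac12\|Y\|_2^2 .
\]
Take as unknowns $\mathbf x_1=c^{1/2}(\psi,\omega-\kappa^2,a,\mu_1,\mu_2)$ and $\mathbf x_2=(Z,\nu/c)$. The system becomes
\begin{equation}\label{fixed}
\mathbb L_1\mathbf x_1=(-c^{\frac12}Q_cR_y,0)+\dots,\qquad\mathbb L_2\mathbf x_2=(-R_y^2,0)+\dots
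\end{equation}
The displayed source terms are regular by \eqref{weights}. The dots stand for polynomials in $(\mathbf x_1,\mathbf x_2)$ with coefficients $O_*(c^{-3/8})$. Indeed, for bounded $\mathbf x_1,\mathbf x_2$, \eqref{norms} gives
\[
\|Y\|_2+\|Y\|_\infty+\|Q_cS\|_\cA+\|Y^2\|_\cA\lesssim c^{-1},\qquad\big\||U|^2-R_y^2\big\|_\cA\lesssim c^{-\frac12}.
\]
In \eqref{st1}, the terms $YU$, $(\omega-\kappa^2)\psi$, $f$ and those of degree at least two in $\psi$ are $O(c^{-1})$ in $H^{-1}_\varpi$. The term $a\chi\psi$ is $O(c^{-7/8})$, and $(\chi-x+y)R_y$ is $O(c^{-\infty})$. The same bounds hold for the derivatives of all coefficients. The contraction principle now gives a regular solution of \eqref{fixed}.

\emph{Step 3: leading terms.} Let $\delta_0$ be the Dirac mass. As an operator from $H^1$ to $H^{-1}$, $Q_c$ converges to $2\pi\delta_0$. Also $Q_cR_y=2\pi R(y)\delta_0+o(c^{-1/2})$ in $H^{-1}$. The function
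\[
\psi_0=-\frac\pi{\pi+\kappa}R(y)e^{-\kappa|x|}
\]
solves $(-\partial_x^2+\kappa^2+2\pi\delta_0)\psi_0=-2\pi R(y)\delta_0$. Since $y\to\infty$, it follows that $\mathbb L_1(\psi_0,0)=(-Q_cR_y,0)+o(c^{-1/2})$ in $H^{-1}\times\R^4$.

Similarly $\mathbb L_2(-R_y^2/c,0)=(-R_y^2,0)+o(1)$. Here we use that $|\ip{R_y^2}{Q_c'}|\lesssim1$ and
\[
\|Q_cR_y^2\|_\cA\lesssim\|Q_cR_y^2\|_{H^1}+\|Q_cR_y^2\|_{W^{1,1}}\lesssim c^{\frac12}.
\]
By Step 1 we conclude that
\begin{equation}\label{lead2}
\|\psi-\psi_0\|_{H^1}+|\omega-\kappa^2|=o(c^{-\frac12}),\qquad\|cY+R_y^2\|_{L^2\cap L^\infty}+\|(D+c)Y+R_y^2\|_2=o(1).
\end{equation}
In particular $U(0)=\frac\kappa{\pi+\kappa}R(y)+o(c^{-1/2})$. Note also that $cR(y)^2=\frac\pi3(\pi+\kappa)e^{-2\kappa(s-s_*)}+o(1)$.

\emph{Step 4: the acceleration.} Pair \eqref{st1} with $R_y'$ and use $\cL_yR_y'=0$. If $N(\psi)$ is the part of $\beta|U|^2U$ of degree at least two in $\psi$, we obtain
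\[
\frac a2\big(\pi+O_*(c^{-\frac12})\big)=\big\langle Q_cU+YU+(\omega-\kappa^2)\psi+N(\psi)-f,\,R_y'\big\rangle .
\]
The right side is $O_*(c^{-1})$ by \eqref{weights}, so $ca$ is regular. By \eqref{lead2} and $\int R^3R'=0$, all its terms but the first are $o(c^{-1})$. In the first, the region $|x|>1$ contributes $o(c^{-1})$, because $\int_{|x|>1}x^{-2}R_y^2\to0$. That term is therefore
\[
2\pi\Re U(0)\,R_y'(0)+o(c^{-1})=\frac{2\pi\kappa^2}{\pi+\kappa}R(y)^2+o(c^{-1}).
\]
This gives the first formula in \eqref{lead}.

\emph{Step 5: the energy.} We expand \eqref{consframe} around $(R_y,Q_c)$, using $M=2\pi$, $P=0$ and the soliton equations:
\[
E-E_*=\ip{\cL_y\psi}\psi+\int Q_c|U|^2+\int Y|U|^2+\frac12\ip{L_cY}Y+O_*(c^{-\frac32}).
\]
Each term is $O_*(c^{-1})$. Up to $o(c^{-1})$, the first two add up to
\[
2\kappa\psi_0(0)^2+2\pi|U(0)|^2=\frac{2\pi\kappa}{\pi+\kappa}R(y)^2,
\]
and the last two to $-\frac1{2c}\int R^4$. This is the second formula in \eqref{lead}.
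\end{proof}

Since $\partial_s^2\big(c(E-E_*)\big)$ is bounded, the second formula in \eqref{lead} may be differentiated once in $s$ on $|s-s_*|\le\frac12$. So there is a regular function $s(c,d)=s_*+o(1)$ for which $E=E_*$. We make this choice from now on. Then $y-\frac1{2\kappa}\log c$, $U$, $Z$ and $ca$ are regular functions of $(c,d)$, and $ca\to\frac{4\pi}3\kappa^2$.

\subsection{The shelf}
\begin{lem}\label{shelf}
Let $a=a(c)$ satisfy $a=O_*(c^{-1})$ and $a\gtrsim c^{-1}$, and set $\lambda=\xi(c+|\xi|)/a$. Let $r<0$, and let $h=O_*(c^{r-1})$ for the norm $\|m^2\hat h\|_\infty$. Then the equation
\[
\partial_c\hat S=i\lambda\hat S+\hat h
\]
has a unique solution that tends to $0$ as $c\to\infty$ for each $\xi$. It satisfies $S=O_*(c^r)$ in $\cS$.
\end{lem}

\begin{proof}
The solution is
\[
\mathcal T\hat h=-\int_c^\infty\exp\Big(-i\int_c^b\lambda\Big)\hat h(b)\,db .
\]
The weight in $\cS$ is comparable to $(1+c|\lambda|)m^2$, and $|\partial_c^j\lambda|\lesssim c^{-j}|\lambda|$. At points where $c|\lambda|\le1$ this weight is bounded and $|\mathcal T\hat h|\lesssim c^r$. The bounds for the derivatives then follow from the equation.

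Suppose now that $c|\lambda|\ge1$, and fix $k\ge0$. Set $h_0=\hat h$, $S_j=ih_j/\lambda$ and $h_{j+1}=-\partial_cS_j$. Then $\mathcal T\hat h=S_0+\dots+S_k+\mathcal Th_{k+1}$, with
\[
|\partial_c^lS_j|+c\,|\partial_c^lh_{j+1}|\lesssim c^{r-l}m^{-2}(c|\lambda|)^{-j-1}.
\]
Both $c|\lambda|$ and $m^2c|\lambda|\sim|\xi|(c+|\xi|)^3$ are comparable to increasing functions of $c$. Hence $|\mathcal Th_{k+1}|\lesssim c^rm^{-2}(c|\lambda|)^{-k-1}$. By the equation, each derivative of $\mathcal Th_{k+1}$ costs at most a factor $|\lambda|$. We obtain $|\partial_c^k\mathcal T\hat h|\lesssim c^{r-k}m^{-2}(c|\lambda|)^{-1}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{profile}}
\emph{Step 1: iteration.} Let $d=d(c)=O_*(c^{-1/2})$. Evaluating the stationary solution at $(c,d(c))$, we get functions $U,Z,a$ of $c$ alone. We define
\[
\Lambda(d)=(ia\,\partial_cU,\ S^\sharp),\qquad\text{where}\quad a\,\partial_cS^\sharp-\partial_x(D+c)S^\sharp=-a\,\partial_cZ
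\]
and $S^\sharp$ is given by Lemma \ref{shelf}. We have $a\,\partial_cU=O_*(c^{-2})$ in $H^1_\varpi$. By \eqref{norms} and Lemma \ref{shelf}, $S^\sharp=O_*(c^{-1})$ in $\cS$. Thus $\Lambda(d)=O_*(c^{-1/2})$.

Let $\underline d$ be a second such function, with $d-\underline d=O_*(c^r)$ and $r\le-\frac12$. By regularity, the differences of the corresponding $U$, $Z$ and $ca$ are $O_*(c^r)$. So the first components of $\Lambda(d)$ and $\Lambda(\underline d)$ differ by $O_*(c^{r-2})$ in $H^1_\varpi$. The difference $S^\sharp-\underline S^\sharp$ solves the equation of Lemma \ref{shelf} with
\[
\hat h=i(\underline a/a-1)\,\underline\lambda\,\widehat{\underline S^\sharp}-\partial_c(\hat Z-\hat{\underline Z}).
\]
This source is $O_*(c^{r-2})$, so $S^\sharp-\underline S^\sharp=O_*(c^{r-1})$ in $\cS$. Altogether,
\[
\Lambda(d)-\Lambda(\underline d)=O_*(c^{r-\frac12}).
\]

Put $d_0=0$ and $d_{j+1}=\Lambda(d_j)$, so that $d_{j+1}-d_j=O_*(c^{-(j+1)/2})$. As in Borel's lemma, if $c_j\to\infty$ fast enough, then
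\[
d=\sum_{j\ge0}\big(1-\zeta(c/c_j)\big)(d_{j+1}-d_j)
\]
satisfies $d-d_j=O_*(c^{-(j+1)/2})$ for all $j$. Hence $\Lambda(d)-d=O_*(c^{-N})$ for every $N$, and in particular $S=O_*(c^{-1})$ in $\cS$. We take for $W,a,y,\omega$ the stationary solution associated with this $d$. It lies in $H^2\times H^2$ by \eqref{st1} and \eqref{st2}. Parts (i), (iii) and (ii), except for the pointwise bound, are now proved.

\emph{Step 2: the multipliers.} By \eqref{st1} and \eqref{st2},
\begin{equation}\label{G}
G_1=2(f+i\mu_1R_y+i\mu_2R_y')+a(x-y-\chi)U,\qquad G_2=(D+c)S+\nu\,xQ_c/c .
\end{equation}
The last term of $G_1$ is supported in $|x|\ge c^{1/8}$, where $U$ is exponentially small. So, in the norms of (iv),
\begin{equation}\label{res}
\mathbf e_1=-\mu_1R_y-\mu_2R_y'+O(c^{-\infty}),\qquad\mathbf e_2=(a-\nu)\partial_cQ_c+O(c^{-\infty}).
\end{equation}
For $\mathbf e_2$ we used that the Fourier transform of $(a\partial_c-\partial_x(D+c))(S-S^\sharp)$ is $O(c^{-\infty})m^{-2}$.

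Let $c,X,\theta$ evolve so that $\alpha_1=\alpha_2=\alpha_3=0$. Then $W(c(t))$ solves \eqref{eqframe} with the error $\mathbf e$, and its mass, momentum and energy are constant. Therefore $\mathbf e$ is orthogonal to the gradients of these three quantities. By \eqref{consframe}, the gradients span the same space as
\begin{equation}\label{grads}
(U,0),\qquad(2iU_x,V),\qquad G-(a(x-y)U,0).
\end{equation}
We insert \eqref{res} in the three orthogonality relations and divide the last one by $a$. We use $\ip V{\partial_cQ_c}=\pi+o(1)$, the bound $\|f\|_2\lesssim c^{-2}$, and
\[
|\ip{G_2}{\partial_cQ_c}|=|\ip{(D+c)S}{\partial_cQ_c}|\lesssim c^{-2},
\]
where the term with $\nu$ vanishes by parity. The three relations show, in order, that $|\mu_1|$, $|a-\nu|$ and $|\mu_2|$ are each bounded by
\[
o(1)\big(|\mu_1|+|a-\nu|+|\mu_2|\big)+O(c^{-\infty}).
\]
So all three are $O(c^{-\infty})$. Their derivatives have polynomial growth, and by interpolation they are $O(c^{-\infty})$ too. This proves (iv).

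Part (v) follows from \eqref{G}. For $G_1$ we use $f=ia\,\partial_cU+O_*(c^{-N})$ and \eqref{weights}. For $G_2$ we use \eqref{norms}, $\|xQ_c/c\|_2\sim c^{-3/2}$, and $\partial_xG_2=a\,\partial_cV-\mathbf e_2$.

\emph{Step 3: the pointwise bound.} For $|x|\ge\delta c$ we have $Q_c+|S|\lesssim c^{-3}$. By \eqref{eqZ}, $Z=k*g$, where
\[
g=-|U|^2+2Q_cY+Y^2+\nu\,xQ_c/c,\qquad k(x)=\frac1\pi\int_0^\infty\frac{re^{-cr}}{r^2+x^2}\,dr .
\]
We have $\|k\|_1=c^{-1}$ and $0\le k\le c^{-2}x^{-2}$. Since $\nu=O(c^{-1})$, the function $g$ is $O(1)$ in $L^1(|x|\le\delta c/2)$ and $O(c^{-2})$ in $L^\infty(|x|\ge\delta c/2)$. Hence $|Z(x)|\lesssim c^{-3}$ for $|x|\ge\delta c$. \qed

\section{Energy estimates}

\subsection{The velocity field}
For real functions $\phi,\gamma$ of $(c,x)$, write $\nabla=\partial_x-i\phi$ and
\[
\mathcal Q(\eta)=-4\phi_x|\nabla\eta|^2+2B_1\Im(\bar\eta\nabla\eta)+B_0|\eta|^2,
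\]
where
\[
B_1=\gamma_x-\frac a2-a\,\partial_c\phi-2\phi\phi_x,\qquad B_0=a\,\partial_c\gamma+2\phi\gamma_x+\phi_{xxx}.
\]
This expression will appear in the time derivative of the modified energy.

\begin{lem}\label{mult}
Let $\delta>0$ be small. For large $c$ there are a smooth function $\phi\ge0$ and a $C^1$ function $\gamma$ such that:
\begin{enumerate}
\item[(i)] $\phi=0$ and $\gamma=\Gamma$ for $x\ge-\delta/a$;
\item[(ii)] $\gamma\ge\kappa^2-C_1\delta+(\phi/c)^4$, with $C_1$ independent of $\delta$;
\item[(iii)] $\phi\lesssim|x|^{1/3}$, and $\gamma\to\infty$ as $|x|\to\infty$, locally uniformly in $c$;
\item[(iv)] $|\phi_x|+|\phi\phi_x|+|\partial_c\phi|\lesssim1$ and $|\gamma_x|+|\partial_c\gamma|\lesssim\gamma$;
\item[(v)] $\mathcal Q(\eta)\ge-Cc^{-2}\big(|\nabla\eta|^2+\gamma|\eta|^2\big)$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T(c)$ be a primitive of $1/a$, so that $T'\sim c$ and $T''=O(1)$. For $x<0$ define $\varphi>0$ and $\Delta>0$ by
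\[
-x=\int_0^{2\varphi}\big(T(c+r)-T(c)\big)\,dr,\qquad\Delta=T(c+2\varphi)-T(c).
\]
Then $|x|\sim\varphi^2(c+\varphi)$ and $\Delta\sim\varphi(c+\varphi)$. Differentiation gives
\begin{equation}\label{burgers}
\varphi_x=-\frac1{2\Delta},\qquad a\,\partial_c\varphi=-\frac a2+\frac\varphi\Delta,\qquad\text{so that}\qquad a\,\partial_c\varphi+2\varphi\varphi_x=-\frac a2 .
\end{equation}
This is the Burgers equation in the accelerated frame.

Put $\tau=-ax$. For $\tau\ge\delta$ we have $\varphi\gtrsim1$. Using $\Delta_x=-T'(c+2\varphi)/\Delta$, we find there that $\varphi\varphi_x=O(c^{-1})$ and $\partial_x^j\varphi=O(c^{-j})$ for $j=1,2,3$. For $\delta\le\tau\le2\delta$, Taylor's formula gives $\Delta=2\varphi/a+O(1)$ and
\begin{equation}\label{taylor}
\varphi=\sqrt{\tau/2}+O(c^{-1}),\qquad\varphi_x=-a\frac d{d\tau}\sqrt{\tau/2}+O(c^{-2}),\qquad a\,\partial_c\varphi=O(c^{-2}).
\end{equation}

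Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
\Phi(\tau)=\vartheta(\tau/\delta)\sqrt{\tau/2},\qquad q=2\sqrt{\Phi\Phi'} .
\]
The function $q$ is continuous and bounded independently of $\delta$. It equals $0$ for $\tau\le\delta$ and $1$ for $\tau\ge2\delta$. We define
\[
\phi=\vartheta(\tau/\delta)\,\varphi,\qquad\gamma=\omega-\frac{ay}2-\frac12\int_0^\tau(1-q)^2+\Big(\frac\phi c\Big)^4 .
\]
Properties (i)--(iv) follow from the formulas above and Proposition \ref{profile}(i). We check (v) in three regions.

For $\tau\le\delta$ we have $\phi=B_1=0$ and $B_0=a\,\partial_c\Gamma=O(c^{-2}\gamma)$.

For $\delta\le\tau\le2\delta$, \eqref{taylor} shows that, up to errors $O(c^{-2})$,
\[
-4\phi_x=4a\Phi',\qquad B_1=\frac a2\big((1-q)^2-1+q^2\big)=-aq(1-q),\qquad B_0=a\Phi(1-q)^2 .
\]
The first and third of these main terms are nonnegative, and their product is the square of the second. So they define a nonnegative form.

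For $\tau\ge2\delta$ we have $\phi=\varphi$ and $\phi_x<0$. By \eqref{burgers}, $B_1=\partial_x(\phi/c)^4=O(c^{-3}\gamma^{1/2})$, and
\[
B_0=a\,\partial_c\Big(\omega-\frac{ay}2\Big)-\frac{2a\phi^3}{c^4}-\frac{4a\phi^4}{c^5}+\phi_{xxx}=O(c^{-2}\gamma).\qedhere
\]
\end{proof}

We fix $\delta$ so that $C_1\delta<\frac12\min(\lambda_0,\kappa^2)$.

\subsection{The modified energy}
Write $\tilde w=W(c)+\epsilon$ with $\epsilon=(\eta,z)$.

\begin{defn}
The \emph{modified energy} of $\epsilon$ and the associated norm are
\begin{align*}
\cK&=\int\big(|\nabla\eta|^2+\gamma|\eta|^2\big)+\frac12\ip{(D+c)z}z+\int\big(F(W+\epsilon)-F(W)-F'(W)\epsilon\big),\\
\cN^2&=\int\big(|\nabla\eta|^2+\gamma|\eta|^2\big)+\ip{(D+c)z}z .
\end{align*}
\end{defn}

Since $\partial_x|\eta|^2=2\Re(\bar\eta\nabla\eta)$, Lemma \ref{mult} gives
\begin{equation}\label{Nbounds}
\|\eta\|_{L^2\cap L^\infty}+c^{\frac12}\|z\|_2+\|z\|_{H^{1/2}}\lesssim\cN,\qquad\|\eta\|_{H^1}+\|\phi\eta\|_{L^2\cap L^\infty}\lesssim c\,\cN .
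\end{equation}
For the last bound, note that $\|\phi\eta\|_\infty^2\lesssim\|\eta\|_2^2+\|\phi^2\eta\|_2\|\nabla\eta\|_2$. We impose the orthogonality conditions
\begin{equation}\label{orth}
\ip\epsilon{\Psi_j}=0,\qquad\Psi_1=(iR_y,0),\quad\Psi_2=(0,c^{-3}Q_c'),\quad\Psi_3=(iR_y',0).
\end{equation}

\begin{prop}\label{energy}
There are $c_0$ and $C_0$ with the following property. Let $w$ be a solution in the energy space on some time interval, with $xu\in C_tL^2$ and $(M,P,E)=(2\pi,0,E_*)$. Let $c,X,\theta$ be $C^1$ functions such that $c\ge c_0$, $\cN\le c^{-10}$ and \eqref{orth} holds. Then, with constants independent of the solution:
\begin{enumerate}
\item \underline{Modulation}: $|\alpha_1|+|\alpha_2|+|\alpha_3|\lesssim\cN+O(c^{-\infty})$.
\item \underline{Coercivity}: $\cK\sim\cN^2$.
\item \underline{Energy estimate}: $\dfrac d{dt}\cK\ge-C_0c^{-2}\cK-O(c^{-\infty})$.
\end{enumerate}
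\end{prop}

\begin{proof}
Let $\cF(\epsilon)=\cI(W+\epsilon)-\cI(W)-\ip G\epsilon$. Then $\cK=\cF+\cG$, where
\[
\cG=\int-2\phi\Im(\bar\eta\eta_x)+(\phi^2+\gamma-\Gamma)|\eta|^2 .
\]
The integrand of $\cG$ is supported in $x\le-\delta/a$. In this region $U$, $U_x$ and $\partial_cU$ are $O(c^{-\infty})$ in $L^2$ with any polynomial weight. By \eqref{eqframe},
\begin{equation}\label{eqeps}
\partial_t\epsilon=J\cF'(\epsilon)-\mathbf e+\Xi+\sum_j\alpha_jT_j\epsilon,\qquad\Xi=\sum_j\alpha_jT_jW-\alpha_3\partial_cW .
\end{equation}

\emph{Proof of (1).} We differentiate \eqref{orth} and use \eqref{eqeps}. This gives a linear system for $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. By Proposition \ref{profile} and parity, its matrix is
\begin{equation}\label{matrix}
\operatorname{diag}\big(-2\pi,\ \|Q'\|_2^2,\ \pi/2\big)+o(1).
\end{equation}
Its right side consists of $\ip{\mathbf e}{\Psi_j}$, $a\ip\epsilon{\partial_c\Psi_j}$ and $\ip{J\cF'}{\Psi_j}$. The first terms are $O(c^{-\infty})$. The others are $O(\cN)$, as one sees by putting all derivatives on $\Psi_j$. The largest contributions are
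\[
\int Q_c|\eta|R_y\lesssim\|\eta\|_\infty\qquad\text{and}\qquad c^{-3}|\ip{(D+c-2V)z}{Q_c''}|\lesssim c^{\frac12}\|z\|_2 .
\]

\emph{Proof of (2).} The pairs $W$ and $W+\epsilon$ have the same mass, momentum and energy. Expanding \eqref{consframe} and using \eqref{Nbounds}, we find that the scalar product of $\epsilon$ with each vector in \eqref{grads} is $O(c^2\cN^2)$. By Proposition \ref{profile}(v), $|\ip G\epsilon|\lesssim c^{-2}\cN$. Hence
\begin{equation}\label{almost}
|\ip U\eta|+|\ip{(2iU_x,V)}\epsilon|\lesssim c^{-8}\cN,\qquad|\ip{(x-y)U}\eta|\lesssim c^{-1}\cN .
\end{equation}
We replace $U$ by $R_y$ and $V$ by $Q_c$, using \eqref{weights} and $\ip\eta{iR_y'}=0$. This gives
\begin{equation}\label{almost2}
|\ip\eta{R_y}|+|\ip\eta{(x-y)R_y}|+|\ip z{Q_c}|=o(1)\cN .
\end{equation}

Let $\eta^\flat=\exp(-i\int_0^x\phi)\,\eta$. Then $|\partial_x\eta^\flat|=|\nabla\eta|$, and $\eta^\flat=\eta$ for $x\ge-\delta/a$. The cross term $2\int z\Re(\bar U\eta)$ in $\cK$ is $O(c^{-1/2}\cN^2)$. The terms containing $\psi$ or $Y$, and those of degree at least three in $\epsilon$, are $o(1)\cN^2$. Therefore
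\[
\cK=\ip{\cL_y\eta^\flat}{\eta^\flat}+\int(\gamma-\kappa^2+Q_c)|\eta|^2+\frac12\ip{L_cz}z+o(1)\cN^2 .
\]
The upper bound in (2) is clear. The lower bound follows from Lemma \ref{known}, \eqref{orth}, \eqref{almost2}, Lemma \ref{mult}(ii) and the choice of $\delta$.

\emph{Proof of (3).} We first explain why we may compute as if the solution were smooth. By \eqref{consframe}, $\cK$ is a sum of three kinds of terms:
\begin{itemize}
\item conserved quantities and smooth functions of $c$;
\item scalar products of $\tilde w$ with functions in $H^1\times H^2$;
\item weighted integrals of $|\tilde u|^2$ and of $\phi\Im(\bar{\tilde u}\tilde u_x)$.
\end{itemize}
The local mass and momentum laws for the Schr\"odinger equation hold at our regularity, because the potential is real and $\phi\tilde u\tilde v\in C_tL^2$. So $\cK$ is $C^1$ in time, and its derivative is an expression continuous in $(\tilde u,x\tilde u,\tilde v)\in H^1\times L^2\times H^{1/2}$. The same is true of the terms below, once the indicated integrations by parts are made. The identities between these expressions can thus be checked on smooth functions.

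Since $\ip{\cF'}{J\cF'}=0$, equation \eqref{eqeps} gives
\[
\frac d{dt}\cK=\mathrm I+\mathrm{II}+\mathrm{III}-\ip{\cK'}{\mathbf e},
\]
where, with $\partial_c$ taken at fixed $\epsilon$,
\[
\mathrm I=a\,\partial_c\cK+\ip{\cG'}{J\cF'},\qquad\mathrm{II}=\ip{\cK'}\Xi,\qquad\mathrm{III}=\alpha_3\partial_c\cK+\sum_j\alpha_j\ip{\cK'}{T_j\epsilon}.
\]
By Proposition \ref{profile}(iv), $\ip{\cK'}{\mathbf e}=O(c^{-\infty})$. Let
\[
\mathcal R=F'(W+\epsilon)-F'(W)-F''(W)\epsilon=\big(O(|\eta|^2+|\eta||z|),\ |\eta|^2-z^2\big).
\]
Then $\|\mathcal R\|_2\lesssim\cN^2$. We also note that $\|T_jW\|_2+\|\partial_cW\|_2\lesssim c^{3/2}$.

\emph{Estimate for $\mathrm I$.} We have
\begin{equation}\label{dcK}
\partial_c\cK=\int\big(-2\partial_c\phi\,\Im(\bar\eta\nabla\eta)+\partial_c\gamma\,|\eta|^2\big)+\frac12\|z\|_2^2+\ip{\mathcal R}{\partial_cW}.
\end{equation}
The last two terms are $O(c^{-1}\cN^2)$, because
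\[
\|\partial_cU\|_\infty+\|\partial_cV\|_{L^1+L^\infty}\lesssim c^{-1},\qquad\|\partial_cV\|_\infty\lesssim1 .
\]
The first component of $J\cF'$ is $-i\big(-\eta_{xx}+(\Gamma+\mathcal V)\eta+h\big)$, where
\[
\mathcal V=V+z+\beta|U+\eta|^2,\qquad h=\big(z+\beta|U+\eta|^2-\beta|U|^2\big)U .
\]
The contribution of $h$ to $\ip{\cG'}{J\cF'}$ is $O(c^{-\infty})$. Along the remaining vector field, $|\eta|^2$ and $j=\Im(\bar\eta\eta_x)$ have the derivatives
\[
-2j_x\qquad\text{and}\qquad-\partial_x\Big(2|\eta_x|^2-\frac12\partial_x^2|\eta|^2\Big)-\Big(\frac a2+\mathcal V_x\Big)|\eta|^2 .
\]
Hence
\[
\ip{\cG'}{J\cF'}=\int-4\phi_x|\eta_x|^2+2\Big(2\phi\phi_x+\gamma_x-\frac a2\Big)j+\big(\phi_{xxx}+a\phi+2\phi\mathcal V_x\big)|\eta|^2+O(c^{-\infty}).
\]
We substitute $\eta_x=\nabla\eta+i\phi\eta$, add $a$ times \eqref{dcK}, and integrate the term with $\mathcal V_x$ by parts. The result is
\[
\mathrm I=\int\mathcal Q(\eta)-2\int\mathcal V\big(\phi_x|\eta|^2+2\phi\Re(\bar\eta\nabla\eta)\big)+O(c^{-2}\cN^2)+O(c^{-\infty}).
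\]
On the support of $\phi$, Proposition \ref{profile}(ii) shows that $\mathcal V$ is the sum of a function which is $O(c^{-3})$ in $L^\infty$ and a function which is $O(\cN)$ in $L^2$. By \eqref{Nbounds}, the second integral is $O(c^{-2}\cN^2+c\,\cN^3)$. Lemma \ref{mult}(v) now gives
\[
\mathrm I\ge-Cc^{-2}\cN^2-O(c^{-\infty}).
\]

\emph{Estimate for $\mathrm{II}$.} We have
\[
\mathrm{II}=\ip{\cI''(W)\Xi}\epsilon+\ip{\mathcal R}\Xi+\ip{\cG'}\Xi .
\]
The last two terms are $O(c^{3/2}|\alpha|\cN^2)+O(c^{-\infty})$. Differentiating $\cI'$ along the three symmetries and with respect to $c$, we find
\begin{align*}
\cI''(W)T_1W&=T_1G,\\
\cI''(W)T_2W&=\partial_xG-(aU,0),\\
\cI''(W)(T_3W-\partial_cW)&=T_3G-\partial_cG+(2iU_x,V)+(2U\partial_c\Gamma,0).
\end{align*}
We pair these identities with $\epsilon$. The terms containing $G$ give $O(c^{-2}\cN)$, by Proposition \ref{profile}(v) and $\|z\|_2\le c^{-1/2}\cN$. The other terms give $O(c^{-2}\cN)$ by \eqref{almost}, since $\partial_c\Gamma$ is the sum of a bounded constant and $\frac12a'(c)(x-y)$. By (1),
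\[
|\mathrm{II}|\lesssim c^{-2}\cN^2+O(c^{-\infty}).
\]

\emph{Estimate for $\mathrm{III}$.} By \eqref{dcK} and Lemma \ref{mult}(iv), $\partial_c\cK=O(\cN^2)$. In the directions $T_1\epsilon$, $T_2\epsilon$ and $T_3\epsilon$, the first two terms of $\cK$ have the derivatives
\[
0,\qquad\int2\phi_x\Im(\bar\eta\nabla\eta)-\gamma_x|\eta|^2,\qquad-\int\Im(\bar\eta\nabla\eta),
\]
all of which are $O(\cN^2)$. The third term of $\cK$ is invariant when a symmetry acts on both $W$ and $\epsilon$. So its derivative in the direction $T_j\epsilon$ is $-\ip{\mathcal R}{T_jW}$. Thus
\[
|\mathrm{III}|\lesssim c^{\frac32}|\alpha|\cN^2\lesssim c^{-2}\cN^2 .
\]
These three estimates and (2) prove (3).
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of Theorem \ref{thm1}}\label{s:thm1}
Here $\rho=\pm2$ and $\beta\in\R$. It suffices to bound the energy norm in terms of $M$, $P$ and $E$. Fix a time and put $n=\|D^{1/2}v\|_2$.

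In cases (i) and (ii), we use \eqref{consframe} with $c=\|v\|_2^2/2\pi$ and $X=\theta=0$. By Lemma \ref{known}(i),
\[
\frac12\ip{(D+c)v}v-\frac\rho6\int v^3\ge\frac12n^2+\pi c^2-\sqrt\pi\,nc=\frac12(n-\sqrt\pi c)^2+\frac\pi2c^2 .
\]
Moreover $\|\tilde u\|_4^4\lesssim\|\tilde u_x\|_2$ and $|\int v|\tilde u|^2|\lesssim c^{1/2}\|\tilde u_x\|_2^{1/2}$. Young's inequality yields
\[
E+cP\ge\frac12\|\tilde u_x\|_2^2+\frac12(n-\sqrt\pi c)^2+\frac{2\pi-M}4c^2-C(1+c^{\frac23}).
\]
In both cases this bounds $c$, and then $\|\tilde u_x\|_2$ and $n$.

In case (iii), let $v_\pm$ be the positive and negative parts of $v$, and let $b=\|v_+\|_2^2/2\pi$. We apply Lemma \ref{known}(i) to $v_+$, noting that $\|D^{1/2}v_+\|_2\le n$. For any $c>0$, \eqref{consframe} gives
\begin{equation}\label{corner}
E\ge\|\tilde u_x\|_2^2+\frac\beta2\|\tilde u\|_4^4-\|v_-\|_2\|\tilde u\|_4^2+\frac c2\|v_-\|_2^2+\frac12(n-\sqrt\pi b)^2-\frac\pi2(b-c)^2 .
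\end{equation}
If $b>0$, we take $c=b$, minimize over $\|v_-\|_2$, and use Lemma \ref{known}(i) again:
\[
E\ge\|\tilde u_x\|_2^2-\frac12\Big(|\beta|+\frac1b\Big)\|\tilde u\|_4^4\ge-\frac{M_*^3}{48}\Big(|\beta|+\frac1b\Big)^2 .
\]
Since $E<E_*$, this bounds $b$. Then \eqref{corner} with $c=b+1$ bounds $\|\tilde u_x\|_2$, $\|v_-\|_2$ and $n$. \qed

\subsection{Uniform backward estimates}
We return to $\rho=2$ and $\beta<0$. For each integer $n>c_0$, let $w_n$ be the solution which at some initial time equals $W(n)$ in the frame $(c,X,\theta)=(n,0,0)$. It has $(M,P,E)=(2\pi,0,E_*)$ and $xu_n\in C_tL^2$. We follow it backwards in time.

The Jacobian of \eqref{orth} with respect to the parameters is the matrix \eqref{matrix} times the invertible matrix relating $\alpha$ to $(\dot\theta,\dot X,\dot c)$. By the implicit function theorem, \eqref{orth} determines $C^1$ parameters as long as $c\ge c_0$ and $\cN\le c^{-10}$. Under these conditions the energy norm is $O(c)$, so the solution can be continued. Proposition \ref{energy} gives $\dot c=a+O(c^{-10})\sim c^{-1}$. Thus $c$ decreases as we go backwards, and for some fixed $K_0$,
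\[
\frac d{dc}\big(c^{K_0}\cK\big)\ge-O(c^{-\infty}).
\]
Since $\cK=0$ at $c=n$, integration and coercivity give
\begin{equation}\label{uniform}
\cN+|\alpha|\le C_Nc^{-N}\qquad\text{for all }N,
\end{equation}
with $C_N$ independent of $n$. Increasing $c_0$ once, we get $\cN\le\frac12c^{-10}$. By continuity, the solution and its decomposition therefore extend backwards until $c=c_0$.

After a translation in time and space and a phase rotation, $w_n$ is defined on an interval $[0,T_n]$, and its parameters satisfy $(c_n,X_n,\theta_n)(0)=(c_0,0,0)$ and $c_n(T_n)=n$. Then $c_n(t)\sim\sqrt{1+t}$ uniformly in $n$, and $T_n\to\infty$. On each bounded time interval, the $w_n$ are uniformly bounded in the energy space and the parameters are uniformly Lipschitz.

\subsection{Compactness}
We claim that a subsequence of $w_n(0)$ converges in $H^{\frac12}\times L^2$. By Rellich's theorem, it suffices to show that the $L^2$ tails are uniformly small. Fix $T>1$ and consider $n$ with $T_n>T$. By \eqref{uniform} and Lemma \ref{mult}(iii), the $L^2$ norm of $u_n(t)$ on $|x|\ge A$ tends to $0$ as $A\to\infty$, uniformly in $n$ and $t\in[0,T]$. By the $H^1$ bound, so does its $L^\infty$ norm there.

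Let $\zeta_A=1-\zeta(\cdot/A)$. Then
\[
\frac d{dt}\int\zeta_Av_n^2=\ip{[\zeta_A,D\partial_x]v_n}{v_n}+\frac43\int\zeta_A'v_n^3+2\int\zeta_Av_n\partial_x|u_n|^2 .
\]
This identity is justified by mollification and the commutator estimate of \cite{CET}, because $H^{1/2}\subset B^{1/3}_{3,2}$. From the inequality
\[
\big|\xi|\xi|-\xi'|\xi'|\big|\le|\xi-\xi'|(|\xi|+|\xi'|)
\]
we see that the first term is $O(A^{-1}\|v_n\|_{H^{1/2}}^2)$. So the right side tends to $0$ as $A\to\infty$, uniformly in $n$ and $t\in[0,T]$. By \eqref{uniform}, $v_n(T)$ lies within $O(T^{-1})$ of a compact subset of $L^2$. Hence
\[
\limsup_{A\to\infty}\ \limsup_{n\to\infty}\int\zeta_Av_n(0)^2\lesssim T^{-2}.
\]
As $T$ is arbitrary, the claim follows.

\subsection{Proof of Theorem \ref{thm2}}
We pass to a subsequence along which $w_n(0)\to w_0$ in $H^{\frac12}\times L^2$ and the parameters converge locally uniformly to some $(c,X,\theta)$. The limit $w_0$ belongs to the energy space. Let $w$ be the corresponding maximal solution in that space.

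By Theorem \ref{lwp} with $s=0$, $w_n(t)\to w(t)$ in $H^{\frac12}\times L^2$ for each $t\ge0$ in the interval of existence of $w$. The convergence also holds weakly in the energy space. So $w$ inherits the bounds of the $w_n$, and it exists on $[0,\infty)$. By \eqref{uniform} and \eqref{Nbounds},
\[
\|\tilde w(t)-W(c(t))\|_{H^1\times H^{1/2}}+|\dot c-a(c)|+|\dot X-c|=O(c^{-\infty}).
\]
Letting $t\to\infty$ in the conservation laws, we find $(M,P,E)=(2\pi,0,E_*)$. By Proposition \ref{profile}(i),
\[
\frac d{dt}c^2\longrightarrow\frac{8\pi}3\kappa^2=\frac{\beta^2M_*^3}{12},\qquad y(c(t))=\frac{\log t}{4\kappa}+O(1).
\]
Proposition \ref{profile}(ii) gives $\|\psi\|_{H^1}+\|Y\|_{H^{1/2}}\lesssim c^{-1/2}\sim t^{-1/4}$, which proves \eqref{asymp}. Finally,
\[
\|\partial_xu\|_2=\frac c2\sqrt{M_*}+O(1),\qquad\|D^{\frac12}v\|_2=c\sqrt{M_*/2}+o(1),
\]
and \eqref{rates} follows. \qed

\end{document}
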